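\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vv}[1]{\mathbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Multiplicative zero-one laws via a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the multiplicative zero-one law of Beresnevich, Haynes and Velani. Sorting the denominators by the power of $2$ that divides them shows that the sets in question are invariant, up to null sets, under every dyadic translation. The argument treats all dimensions, and both reduced and unreduced fractions, at once. It uses neither the cross fibering principle nor the Lebesgue density theorem. The laws of Cassels and Gallagher are not assumed: they are the case of dimension one.
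\end{abstract}

\textit{Keywords}: zero-one laws, multiplicative Diophantine approximation, reduced fractions

\textit{Subject classification}: 11J83, 11K60, 11J13

\section{Introduction}

For $q\in\N$ and $x\in\R$ put
$$
\|qx\|:=\min_{a\in\Z}|qx-a|
\qquad\text{and}\qquad
\|qx\|':=\min_{a\in\Z,\ (a,q)=1}|qx-a| .
$$
A function $\psi:\N\to[0,\infty)$ determines two sets of multiplicatively well approximable points,
\begin{align*}
\cS^\times_n(\psi)&:=\Big\{\vv x\in[0,1]^n:\ \prod_{i=1}^n\|qx_i\|<\psi(q)\ \text{ for infinitely many }q\in\N\Big\},\\
\cD^\times_n(\psi)&:=\Big\{\vv x\in[0,1]^n:\ \prod_{i=1}^n\|qx_i\|'<\psi(q)\ \text{ for infinitely many }q\in\N\Big\}.
\end{align*}
Beresnevich, Haynes and Velani \cite{BHV} proved that, whatever the function $\psi$, the Lebesgue measure $|\cdot|$ of each set is $0$ or $1$. For $n=1$ this is due to Cassels \cite{Cassels} in the case of the first set and to Gallagher \cite{Gal61} in the case of the second. Our aim is to give a simpler proof of the whole statement, including the one-dimensional laws.

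\subsection{The existing proofs: fibers and primes}

The proof in \cite{BHV} is an induction on $n$. The inductive step is the cross fibering principle: a measurable subset of a product is null or full if almost all of its fibers, in both directions, are null or full. Li \cite{Li} shortened the proof of this principle and extended the results. In both papers most of the work lies in the zero-one law for the fibers, which \cite{BHV} quotes and \cite{Li} proves by Gallagher's method.

That method is also presented in \cite[Theorem 2.7]{Harman} and \cite{Nash}. One first disposes of radii that do not tend to zero. Next, the Lebesgue density theorem gives Cassels' lemma that constant factors in the radii are immaterial. Then, for \emph{every} prime $p$, one forms three $\limsup$ sets according as $p$ divides $q$ not at all, exactly once, or at least twice. The first two sets are null or full because $x\mapsto px$ and $x\mapsto px+1/p$ are ergodic. The third has period $1/p$. If the first two are null for all $p$, a further density argument with $p\to\infty$ finishes the proof.

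Criteria deciding which of the two values occurs are now known. For reduced fractions they are due to Koukoulopoulos and Maynard \cite{KM} when $n=1$ and to Fr\"uhwirth and Hauke \cite{FH} in general. For unreduced fractions with $n\ge2$, see Hauke-Treuer and Ram\'irez \cite{HR} and the inhomogeneous extension by Tan and Zhou \cite{TZ}. These results rest on overlap estimates that lie much deeper than the zero-one law.

\subsection{Statement of results}

We prove the main theorem of \cite{BHV} in its full generality.

\begin{theorem}[Beresnevich, Haynes and Velani]\label{t1}
For every $n\ge1$ and every $\psi:\N\to[0,\infty)$,
$$
|\cS_n^\times(\psi)|\in\{0,1\}\qquad\text{and}\qquad|\cD_n^\times(\psi)|\in\{0,1\}.
$$
\end{theorem}

The observation behind the proof is that the prime $2$ suffices. If $2^k$ is the exact power of $2$ dividing $q$, then
$$
x\longmapsto 2x+2^{-k}
$$
sends reduced fractions with denominator $q$ to reduced fractions with denominator $q$. This yields invariance under all dyadic translations, directly in dimension $n$. There is no induction on the dimension, no separate ergodicity lemma and no case distinction over primes. The only results we quote are Fubini's theorem, the convergence Borel--Cantelli lemma and the uniqueness of Fourier coefficients.

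\begin{remark}
Several ingredients are inherited. Lemma~\ref{dil}, and the device of allowing an arbitrary constant in front of $\psi$, are due to Cassels \cite{Cassels}. The cases $k=0,1$ of Lemma~\ref{arith}(i) and $s=1$ of Lemma~\ref{arith}(ii) are Gallagher's three maps \cite{Gal61} for $p=2$. His method was carried out in higher dimensions by Vilchinski \cite{Vil} and by Beresnevich and Velani \cite{BV}. Removing the constant by Fubini's theorem, as in Step~1 below, appears in \cite{Li}. What we believe to be new is the use of all $k$ for one prime, in Step~2.
\end{remark}

The proof of Theorem~\ref{t1} consists of the two lemmas in \S\ref{lem} and the three steps in \S\ref{proof}. For completeness we then cover the extension to linear forms (\S\ref{forms}) and the principal application in \cite{BHV}, namely the following multiplicative Duffin--Schaeffer theorem (\S\ref{ds}). As usual, $\varphi$ is Euler's function.

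\begin{theorem}[Beresnevich, Haynes and Velani]\label{t2}
Let $n\ge1$ and $\psi:\N\to[0,\frac12)$. Put $w(q):=\psi(q)\big(\log\frac1{\psi(q)}\big)^{n-1}$, with $w(q):=0$ if $\psi(q)=0$. If $\sum_q w(q)$ converges, then $\cS_n^\times(\psi)$ and $\cD_n^\times(\psi)$ are null. If it diverges and
\begin{equation}\label{cond}
\limsup_{Q\to\infty}\ \frac{\sum_{q\le Q}(\varphi(q)/q)^n\,w(q)}{\sum_{q\le Q}w(q)}>0,
\end{equation}
then both sets have measure $1$.
\end{theorem}

\section{Doubling and dilating}\label{lem}

To treat the two sets together, let $Z_q:=\Z$ when dealing with $\cS_n^\times(\psi)$, and $Z_q:=\{a\in\Z:(a,q)=1\}$ when dealing with $\cD_n^\times(\psi)$. Put
$$
d_q(t):=\min_{a\in Z_q}|t-a/q| .
$$
This function is continuous and has period $1$, and $q\,d_q(t)$ equals $\|qt\|$ or $\|qt\|'$ respectively.

\begin{lemma}\label{arith}
Write $q=2^k\ell$ with $k\ge0$ and $\ell$ odd. Then, for all $t\in\R$,
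\begin{enumerate}
\item[\rm(i)] $d_q(2t+2^{-k})\le2\,d_q(t)$;
\item[\rm(ii)] $d_q(t+2^{-s})=d_q(t)$ for every integer $s$ with $0\le s<k$;
\item[\rm(iii)] $d_q(t)\to0$ as $q\to\infty$, uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $t\mapsto2t+2^{-k}$ doubles distances and sends $a/q$ to $(2a+\ell)/q$. If $a$ is coprime to $q$, then $2a+\ell$ is odd and coprime to $\ell$, hence coprime to $q$.

(ii) The integer $q/2^s$ is divisible by every prime factor of $q$, so $Z_q+q/2^s=Z_q$.

(iii) For $q>1$ write $q=uv$, where $u=p^e$ is the largest prime power dividing $q$. The integers $1+jv$ are coprime to $v$. Since $p\nmid v$, no two consecutive ones are both divisible by $p$. So $Z_q$ has gaps of length at most $2v$, and $d_q\le1/u$. Finally $u\to\infty$ with $q$, because $q$ divides $u!$.
\end{proof}

The next statement is a form of \cite[Lemma 9]{Cassels}. In place of the density theorem we use a classical device from real analysis, that of dilating the components of an open set. For a bounded open interval $I$ and $C\ge1$, let $CI$ be the concentric interval $C$ times as long. Note that $I\subset J$ implies $CI\subset CJ$.

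\begin{lemma}\label{dil}
Let $C\ge1$ and $r_1,r_2,\ldots\ge0$. Almost every $t\in(0,1)$ that satisfies $d_q(t)<Cr_q$ for infinitely many $q$ also satisfies $d_q(t)<r_q$ for infinitely many $q$.
\end{lemma}

\begin{proof}
Each exceptional $t$ lies, for some $N\in\N$, outside the open set
$$
U:=\{y\in(0,1):\ d_q(y)<r_q\ \text{ for some }q\ge N\}.
$$
So fix $N$, let $J_1,J_2,\ldots$ be the component intervals of $U$, and let $t\notin U$ be exceptional.

For each of the infinitely many $q\ge N$ with $d_q(t)<Cr_q$, let $I_q$ be the open interval of radius $r_q$ about a point $a/q$ at which $d_q(t)$ is attained. Then $t\in CI_q$. Also $0<r_q\le d_q(t)\to0$, so the intervals $I_q$ converge to the point $t$. For large $q$ it follows that $I_q\subset U$. Hence $I_q\subset J_i$ for some $i=i(q)$, and $t\in CJ_i$.

If one index $i$ occurs infinitely often, then $t$ is an endpoint of $J_i$, and there are only countably many such points. Otherwise $t$ lies in $CJ_i$ for infinitely many $i$. Since $\sum_i|CJ_i|\le C$, these points form a null set by the Borel--Cantelli lemma.
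\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{proof}

We work on the torus $\T^n=\R^n/\Z^n$. For $q,C\in\N$ define the open set
$$
E_q(C):=\{\vv x\in\T^n:\ q^n\,d_q(x_1)\cdots d_q(x_n)<C\psi(q)\}.
$$
We must show that $E:=\limsup_{q\to\infty}E_q(1)$ has measure $0$ or $1$. For $\cQ\subset\N$ define the Borel set
$$
W(\cQ):=\bigcup_{C\in\N}\{\vv x\in\T^n:\ \vv x\in E_q(C)\text{ for infinitely many }q\in\cQ\},
$$
and put $W:=W(\N)$.

\medskip

\noindent\emph{Step 1: $|W|=|E|$.} Clearly $E\subset W$. Fix irrational $x_2,\dots,x_n$ and apply Lemma~\ref{dil}, for each $C\in\N$, with
$$
r_q:=\frac{\psi(q)}{q^n\,d_q(x_2)\cdots d_q(x_n)}
$$
(so $r_q=\psi(q)/q$ if $n=1$). It shows that the set of $x_1$ with $\vv x\in W\setminus E$ is null. By Fubini's theorem, $|W\setminus E|=0$.

\medskip

\noindent\emph{Step 2: if $s\in\N$ and $\vv v\in2^{-s}\Z^n$, then $W+\vv v=W$ up to a null set.} Let $\cQ_k$ be the set of positive odd multiples of $2^k$. An infinite set of denominators has infinite intersection with one of $\cQ_0,\dots,\cQ_s,\,2^{s+1}\N$. Hence
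$$
W=W(\cQ_0)\cup\dots\cup W(\cQ_s)\cup W(2^{s+1}\N).
$$
By Lemma~\ref{arith}(ii), the last set is invariant under translation by $\vv v$. For $W(\cQ_k)$, consider the measure-preserving map
$$
T:\T^n\to\T^n,\qquad T\vv x:=2\vv x+(2^{-k},\dots,2^{-k}).
$$
By Lemma~\ref{arith}(i), it sends $E_q(C)$ into $E_q(2^nC)$ whenever $q\in\cQ_k$. So it sends $W(\cQ_k)$ into itself, and therefore
$$
W(\cQ_k)\subset T^{-s}\,W(\cQ_k).
$$
The two sides have the same measure, so they differ by a null set. The right-hand side is invariant under translation by $\vv v$, because $T^s(\vv x+\vv v)=T^s\vv x+2^s\vv v=T^s\vv x$ in $\T^n$. This proves the claim.

\medskip

\noindent\emph{Step 3: conclusion.} For $\vv h\in\Z^n$ let $c(\vv h):=\int_We^{2\pi i\,\vv h\cdot\vv x}\,d\vv x$. By Step~2,
$$
c(\vv h)=e^{2\pi i\,h_j/2^s}\,c(\vv h)\qquad(1\le j\le n,\ s\in\N).
$$
If $\vv h\ne\vv 0$, choose $j$ and $s$ with $0<|h_j|<2^s$ to obtain $c(\vv h)=0$. Hence the indicator function of $W$ is constant almost everywhere, and $|E|=|W|\in\{0,1\}$. \qed

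\subsection{The extension to linear forms}\label{forms}

The same steps give \cite[Theorem 4]{BHV}. For $\vv q\in\Z^m\setminus\{\vv 0\}$ and $\vv y\in\T^m$ put
$$
g:=\gcd(q_1,\dots,q_m),\qquad \delta_{\vv q}(\vv y):=\min_{a\in Z_g}|\vv q\cdot\vv y-a| .
$$

\begin{theorem}\label{t3}
Let $m,n\ge1$ and $\Psi:\Z^m\setminus\{\vv 0\}\to[0,\infty)$. For either choice of $Z_g$, the set of $(\vv y_1,\dots,\vv y_n)\in(\T^m)^n$ such that $\prod_i\delta_{\vv q}(\vv y_i)<\Psi(\vv q)$ for infinitely many $\vv q$ has measure $0$ or $1$.
\end{theorem}

\begin{proof}
Define $E$ and $W(\cQ)$ as before, now with $\cQ\subset\Z^m\setminus\{\vv 0\}$.

For Step~1, note that the proof of Lemma~\ref{dil} applies to any sequence of functions, each the distance to a closed subset of $\R$, that tends to $0$ pointwise. Split the vectors $\vv q$ into $m$ classes according to an index $j$ for which $|q_j|$ is largest, and treat each class separately. Fix all variables except the $j$th coordinate of $\vv y_1$. For almost every such choice, $\delta_{\vv q}(\vv y_i)>0$ for all $\vv q$ and all $i\ge2$. As a function of the free variable, $\delta_{\vv q}(\vv y_1)/|q_j|$ is the distance to a closed set, and it is at most $(g/|q_j|)\max d_g$. Both factors are at most $1$. The second is small when $g$ is large, and the first tends to $0$ when $g$ is bounded and $|q_j|\to\infty$. So Lemma~\ref{dil} and Fubini's theorem again give $|W|=|E|$.

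For Step~2, the vectors with $2^{s+1}\mid g$ contribute a set invariant under $2^{-s}\Z^{mn}$, since these translations shift the numerators by multiples of $g/2^s$. The other vectors are covered by the finitely many classes
$$
\cQ_{k,j}:=\{\vv q:\ 2^k\mid g,\ \ q_j/2^k\text{ odd}\}\qquad(0\le k\le s,\ 1\le j\le m).
$$
For $\cQ_{k,j}$, let $T$ send each $\vv y_i$ to $2\vv y_i+2^{-k}\vv e_j$, where $\vv e_j$ is the $j$th unit vector. This doubles the error and replaces a numerator $a$ by $2a+q_j/2^k$. The new numerator is odd and is congruent to $2a$ modulo the odd part of $g$, so it lies in $Z_g$ if $a$ does. Thus $T$ sends $W(\cQ_{k,j})$ into itself. The rest of Step~2 and all of Step~3 are unchanged.
\end{proof}

\begin{remark}
In \cite{BHV} one asks for infinitely many pairs consisting of $\vv q$ and a vector of numerators. This defines the same set outside the null set on which some $\vv q\cdot\vv y_i$ is an integer.
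\end{remark}

\section{Proof of Theorem~\ref{t2}}\label{ds}

We follow \cite{BHV}, including a proof of the overlap estimate of Gallagher \cite{Gal62} that is quoted there. Nothing in this section is new. Let
$$
A_q:=\{\vv y\in[0,1)^n:\ y_1\cdots y_n<\psi(q)\}.
$$
For $\psi(q)>0$, integration gives $|A_q|=\psi(q)\sum_{j=0}^{n-1}\frac1{j!}\big(\log\frac1{\psi(q)}\big)^j$. Since $\psi<\frac12$, we have $|A_q|\asymp w(q)$ with constants depending only on $n$. The set of $\vv x\in[0,1]^n$ with $\prod_i\|qx_i\|<\psi(q)$ has measure at most $2^n|A_q|$. As $\cD_n^\times(\psi)\subset\cS_n^\times(\psi)$, the convergence case follows from the Borel--Cantelli lemma.

For the divergence case, let $B_q$ be the union of the disjoint sets $(\vv a+A_q)/q$ over all $\vv a\in\Z^n$ with $0\le a_i<q$ and $(a_i,q)=1$ for every $i$. Then
$$
|B_q|=(\varphi(q)/q)^n|A_q|\qquad\text{and}\qquad\limsup_{q\to\infty}B_q\subset\cD_n^\times(\psi).
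$$
Fix $q\ne r$ and put $g:=(q,r)$, $L:=qr/g$ and $f(\vv z):=|(\vv z+A_q/q)\cap(A_r/r)|$. If $\vv z^+$ and $\vv z^-$ are the coordinatewise positive and negative parts of $\vv z$, then
$$
f(\vv z)=\big|\{\vv y\in[0,\infty)^n:\ \vv y+\vv z^-\in A_q/q,\ \ \vv y+\vv z^+\in A_r/r\}\big| .
$$
So $f$ does not decrease when a coordinate of $\vv z$ moves towards $0$.

A difference $a/q-b/r$ of reduced fractions in $[0,1)$ is a non-zero multiple of $1/L$. Each value arises at most $g$ times, since it determines $a$ modulo $q/g$. Bound $f$ at each point of $(L^{-1}\Z\setminus\{0\})^n$ by its average over the adjacent cube of side $1/L$ in the direction of the origin. These cubes do not overlap, so
$$
|B_q\cap B_r|\ \le\ g^n\sum_{\vv z\in(L^{-1}\Z\setminus\{0\})^n}f(\vv z)\ \le\ (gL)^n\int_{\R^n}f\ =\ |A_q|\,|A_r| .
$$

Put $S_Q:=\sum_{q\le Q}|A_q|$, which tends to infinity. We have $\sum_{q,r\le Q}|B_q\cap B_r|\le S_Q^2+S_Q$, while \eqref{cond} gives $\sum_{q\le Q}|B_q|\gg S_Q$ for infinitely many $Q$. The divergence Borel--Cantelli lemma \cite[Lemma 5]{Spr} states that any measurable sets $B_q\subset[0,1]^n$ with $\sum_q|B_q|=\infty$ satisfy
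$$
\Big|\limsup_{q\to\infty}B_q\Big|\ \ge\ \limsup_{Q\to\infty}\frac{\big(\sum_{q\le Q}|B_q|\big)^2}{\sum_{q,r\le Q}|B_q\cap B_r|}\,.
$$
Here the right-hand side is positive. Thus $\cD_n^\times(\psi)$ and $\cS_n^\times(\psi)$ have positive measure, and by Theorem~\ref{t1} they have measure $1$. \qed

\end{document}
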